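# A short proof of spectral convergence for Laplacian eigenmaps on singular submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aino proved that the eigenvalues of the graph Laplacian of $n$ random points on an $m$-dimensional submanifold, possibly with dense singularities, converge at the rate $(\log n/n)^{1/(m+2)}$. We give a short proof of this theorem and of its companion for eigenvectors. The hard half of the theorem is the lower bound for the graph eigenvalues. We deduce it from the fact that every intersection of two small balls contains about the expected number of sample points, using two elementary formulas for a variance.

## 1. Introduction

### Setting

Let $(M,d_M)$ be a compact metric space and $\iota\colon M\to\mathbb R^p$ a map.

**(H1)** We have $d_M(x,y)\le L|\iota(x)-\iota(y)|$ for all $x,y$. Moreover, there exist:

- closed connected Riemannian $m$-manifolds $(M_i,g_i)$ with $|\sec|\le K$ and $\operatorname{inj}\ge i_0$;
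- isometric immersions $\iota_i\colon M_i\to\mathbb R^p$ with $\int_{M_i}|II_i|\le S$, where $|II|=\max_{|v|=1}|II(v,v)|$;
- maps $\pi_i\colon M\to M_i$ that change distances by $o(1)$ uniformly, have $o(1)$-dense images, and satisfy $\iota_i\circ\pi_i\to\iota$ pointwise.

Then $M$ is a manifold, and $d_M$ comes from a $C^1$ Riemannian metric $g$ (see Section 2).

**(H2)** $\mu=\rho\operatorname{vol}_g$ is a probability measure, $1/\alpha\le\rho\le\alpha$, and $\operatorname{Lip}\rho\le L_\rho$.

**(H3)** $\eta\colon[0,\infty)\to[0,\infty)$ is non-increasing, $\eta(3/4)>0$, and $\eta=0$ on $(1,\infty)$.

These are Assumptions 1.2 and 1.3 of [A], except that we do not require $\eta$ to be Lipschitz on $[0,1]$.

Let $x_1,\dots,x_n$ be i.i.d. with law $\mu$, and let $\mu_n$ be their empirical measure. The points are almost surely distinct, so $L^2(\mu_n)=\mathbb R^n$. Write $\|\cdot\|$ and $\|\cdot\|_n$ for the norms of $L^2(\mu)$ and $L^2(\mu_n)$. For $\varepsilon>0$ put
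$$
W(x,y)=\eta\Big(\frac{|\iota(x)-\iota(y)|}{\varepsilon}\Big),\qquad
\sigma=\int_{\mathbb R^m}\eta(|v|)v_1^2\,dv=\frac{|S^{m-1}|}{m}\int_0^1\eta(t)t^{m+1}dt .
$$
The graph Laplacian is $\mathcal Lu(x_i)=\sum_jW(x_i,x_j)(u(x_i)-u(x_j))$. For $\nu\in\{\mu,\mu_n\}$ define
$$
E_\nu(u)=\frac1{\sigma\varepsilon^{m+2}}\iint W(x,y)(u(x)-u(y))^2\,d\nu\,d\nu,\qquad
D(f)=\int|\nabla f|_g^2\,\rho\,d\mu .
$$

On $L^2(\mu_n)$, $E_{\mu_n}$ is the quadratic form of $\frac{2}{\sigma n\varepsilon^{m+2}}\mathcal L$. Denote its eigenvalues by $\hat\lambda_0\le\hat\lambda_1\le\cdots$ and orthonormal eigenvectors by $u_0,u_1,\dots$.

On $L^2(\mu)$, $D$ is the quadratic form of $\Delta_\rho=-\rho^{-1}\operatorname{div}(\rho^2\nabla\,\cdot\,)$. Denote its eigenvalues by $\lambda_0\le\lambda_1\le\cdots$ and orthonormal eigenfunctions by $f_0,f_1,\dots$. Put $F_k=\operatorname{span}(f_0,\dots,f_k)$.

**Theorem.** *Assume (H1)–(H3) and fix $l\ge1$. There is a constant $C$, depending only on $m,S,K,i_0,L,\alpha,L_\rho,\eta(0)/\eta(3/4)$ and $l$, with the following property. Let $n\ge2$, $\varepsilon>0$ and $\gamma\ge1$ satisfy*
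$$
\kappa:=\varepsilon+\sqrt{\frac{\gamma\log n}{n\varepsilon^m}}\le\frac1C .
$$
*Then the following hold with probability at least $1-n^{-\gamma}$.*

**(a)** *$|\hat\lambda_k-\lambda_k|\le C\kappa$ for all $k\le l+1$.*

**(b)** *$\big|\|f\|_n^2-\|f\|^2\big|\le C\sqrt{\gamma(\log n)/n}\,\|f\|^2$ for all $f\in F_{l+1}$.*

**(c)** *Let $1\le k\le l$ and $G:=\min(\lambda_k-\lambda_{k-1},\lambda_{l+1}-\lambda_l)>0$. Let $\Pi$ be the orthogonal projection onto $\operatorname{span}(u_k,\dots,u_l)$. Then*
$$
\|f-\Pi f\|_n^2\le\frac{C\kappa}{G}\|f\|_n^2\qquad\text{for all }f\in\operatorname{span}(f_k,\dots,f_l).
$$
*If $k=l$, then $\min_\pm\|f_k\pm u_k\|_n^2\le C\kappa/G$.*

For $\varepsilon=(\log n/n)^{1/(m+2)}$ we have $\kappa\le2\gamma^{1/2}\varepsilon$. So (a) gives Aino's main theorem [A, Theorem 1.4]. Since $G\le C$ by Lemma 1, (c) gives his eigenvector theorem [A, Theorem 1.5]. For general $\varepsilon$ we recover [A, Theorems 3.17 and 3.18]. We do not treat his variants for the normalized Laplacian.

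### Previous work

The variational method for such estimates is due to Burago, Ivanov and Kurylev [BIK]. For random points on smooth submanifolds, the rates $n^{-1/(2m)}$, $n^{-1/(m+4)}$ and $n^{-2/(m+4)}$ were obtained, up to logarithms, in [GGHS], [CG] and [GLV]. The last two require smoother densities. None of the three allows the singularities of (H1).

Inagaki [I] extends Aino's method to lower Ricci bounds and $C^2$ densities. Under Aino's geometric hypotheses his rate is $\varepsilon^{m/(m+2)}$ instead of $\varepsilon$. Divol [D] compares the graph Laplacian with its nonlocal population version on very general spaces, with no logarithmic loss. His theorem assumes a spectral gap and a continuous kernel, and it rests on a multiscale Poincaré inequality proved with spline systems. To my knowledge, Aino's is the only previous proof of his theorem.

### What is new

The contribution is the proof, chiefly of the lower bound for $\hat\lambda_k$. Aino differentiates an interpolant whose kernel is random. This requires:

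- five concentration estimates, for scalar, vector and matrix quantities, and Hessian comparison [A, Lemma 3.9];
- a transport map from $M$ to the sample [A, Appendix C];
- a further concentration argument for $L^2$ norms [A, Lemma 3.12].

We need none of these. We work with the *local variance* of a function around a centre $x$. Lemma 4 says that its average over centres is almost the same for $\mu$ and for $\mu_n$. We apply this lemma, exchange the roles of centre and neighbour, and apply it again. This removes the sample in a single chain of inequalities, (12). Only a deterministic kernel is ever differentiated.

The rest is also shorter. We use one smooth approximant as an auxiliary metric and keep the true graph and eigenfunctions, so the limiting argument of [A, Appendix D] disappears. The chord estimate [A, Lemma 3.1] is replaced by a triangle inequality. Part (c) follows from the eigenvalue bounds and their test functions, with no interpolation map.

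As by-products, $\eta$ need not be Lipschitz, the factor $G^{-2}$ of [A] improves to $G^{-1}$, and the additive error $2(\lambda_l-\lambda_k)/G$ of [A, Theorem 3.18] is absent.

Several ideas are borrowed, and are proved here in full. The first half of Lemma 3 and the smoothing kernel of Lemma 5 come from [BIK, GGHS]. Averaging $|II|$ over the geodesic flow is Aino's idea. He also compares two-point kernels entrywise and absorbs the error by a midpoint argument, in his case for products of gradients [A, Lemma 3.11].

### Standard facts

Besides the min–max principle, we use four textbook results.

**(F1) Cheeger–Gromov compactness** [P, §§11.3–11.4]. Let $(M_i,g_i)$ be closed connected $m$-manifolds with $|\sec|\le K$, $\operatorname{inj}\ge i_0$ and bounded diameters. Along a subsequence, there are a closed manifold $N$ with a $C^1$ metric $g$ and diffeomorphisms $\phi_i\colon N\to M_i$ such that $\phi_i^*g_i\to g$ uniformly. Each point of $N$ is the centre of a coordinate ball of radius $r_0$ on which $\frac12I\le(g_{ab})\le2I$ and $|\partial g_{ab}|\le C_0$. Here $r_0$ and $C_0$ depend only on $m,K,i_0$.

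**(F2) Volume comparison and Liouville's theorem** [Sa, Chapters IV and II]. On a smooth closed manifold with these curvature and injectivity bounds, $\exp_x$ maps $\{|v|<\min(i_0,K^{-1/2})\}$ diffeomorphically onto the metric ball of that radius. There $d(x,\exp_xv)=|v|$ and the Jacobian is $1+O_m(K|v|^2)$. The geodesic flow preserves the natural measures on $TM$ and on the unit sphere bundle $UM$.

**(F3) Interior regularity** [GT, Theorems 8.24 and 8.32, Corollary 8.36]. Let $f\in W^{1,2}(B_r)$ solve $-\partial_a(A^{ab}\partial_bf)=Qf$ weakly, with $A$ uniformly elliptic and Lipschitz and $Q$ bounded. Then $f$ is $C^1$ and $\|f\|_{C^1(B_{r/2})}\le C\|f\|_{L^2(B_r)}$. The constant depends only on $m$, $r$ and the bounds on the coefficients.

**(F4) Bernstein's inequality for U-statistics** [H; Se, §5.6.1]. Let $H(x,y)$ be symmetric, with $|H|\le1$ and $\iint H^2d\mu\,d\mu\le s$. The average $U$ of $H(x_i,x_j)$ over $i\ne j$ satisfies
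$$
\mathbb P(|U-\mathbb EU|\ge r)\le2\exp\Big(-\frac{\lfloor n/2\rfloor r^2}{2s+4r/3}\Big).
$$

## 2. Geometric preliminaries

Positive constants $c,C$ depend only on the parameters listed in the Theorem, and $\kappa$ is assumed small in terms of them. For nonnegative quantities, $A\approx B$ means $(1-C\kappa)B\le A\le(1+C\kappa)B$. Multiplying $\eta$ by a constant does not change $E_\nu$, so we take $\eta(0)=1$. Then $c\le\sigma\le C$.

Apply (F1) to the sequence in (H1). The maps $\phi_i^{-1}\circ\pi_i\colon M\to N$ change distances by $o(1)$ and have $o(1)$-dense images. By the Arzelà–Ascoli argument, a subsequence converges to an isometry, which we use to identify $M$ with $N$. Then $d_{g_i}(\pi_i(x),\phi_i(x))\to0$, so $\iota_i\circ\phi_i\to\iota$ pointwise. These maps are $(1+o(1))$-Lipschitz. Hence the convergence is uniform and $\iota$ is $1$-Lipschitz.

Choose $s_i\ge1$ with $s_i\to1$ and $s_i^2\phi_i^*g_i\ge g$. Given $\varepsilon$, fix one index $i$ so large that $h=s_i^2\phi_i^*g_i$ and its isometric immersion $\tilde\iota=s_i\,\iota_i\circ\phi_i$ satisfy
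$$
g\le h\le(1+\varepsilon)g,\qquad|\tilde\iota-\iota|\le\varepsilon^2,\qquad\int|II_{\tilde\iota}|\,d\mathrm{vol}_h\le2S. \tag{1}
$$
In the smooth structure of $M_i$, both $h$ and $\tilde\iota$ are smooth, and $h$ has $|\sec|\le K$ and $\operatorname{inj}\ge i_0$.

From now on, the distance $d$, balls, geodesics and gradients refer to $h$. The objects $\mu,W,D,f_k$ are unchanged. By (1), $D(f)\approx\int|\nabla f|^2\rho\,d\mu$.

Put $R=2L+3$ and $w(x,y)=\eta(d(x,y)/\varepsilon)$. Since $|\iota(x)-\iota(y)|\le d(x,y)\le2L|\iota(x)-\iota(y)|$, we have
$$
w\le W\le\mathbf 1_{\{d\le R\varepsilon\}}. \tag{2}
$$
By (F2), (1) and (H2), the substitution $y=\exp_x(\varepsilon v)$, $|v|\le R$, gives
$$
d(x,y)=\varepsilon|v|,\qquad d\mu(y)=(1+O(\varepsilon))\,\varepsilon^m\rho(x)\,dv. \tag{3}
$$

**Lemma 1.** *We have $\lambda_{l+1}\le C$. Every $f\in F_{l+1}$ is $C^1$ and satisfies $\sup|f|+\operatorname{Lip}f\le C\|f\|$.*

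*Proof.* For the first claim, apply min–max to $l+2$ disjointly supported bump functions in one chart of (F1). For the second, apply (F3) in each chart to
$$
-\partial_a\big(\rho^2\sqrt{\det g}\,g^{ab}\partial_bf_k\big)=\lambda_k\rho\sqrt{\det g}\,f_k .\qquad\square
$$

## 3. The random event

A *lens* is an intersection of two balls, each open or closed, of radii at most $2\varepsilon$. In particular, each such ball is a lens.

**Lemma 2.** *With probability at least $1-n^{-\gamma}$, part (b) of the Theorem holds, and*
$$
|\mu_n(Z)-\mu(Z)|\le C\kappa\varepsilon^m\quad\text{for every lens }Z, \tag{4}
$$
$$
|E_{\mu_n}(f)-E_\mu(f)|\le C\kappa\|f\|^2\quad\text{for every }f\in F_{l+1}. \tag{5}
$$

*Proof.* Put $t=8\gamma\log n$, so that $t/n\le8\kappa^2\varepsilon^m$. Including the terms $i=j$ changes the average in (F4) by at most $2/n$. Hence, with probability at least $1-2e^{-t}$,
$$
\Big|\iint H\,d\mu_n\,d\mu_n-\iint H\,d\mu\,d\mu\Big|\le6\Big(\sqrt{\frac{st}n}+\frac tn\Big). \tag{6}
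$$
The right side is at most $C\kappa\varepsilon^m$ if $s\le C\varepsilon^m$. It is at most $C\sqrt{\gamma(\log n)/n}$ if $s=1$.

Fix a maximal $\varepsilon^2$-separated subset of $M$. By (3) it has at most $C\varepsilon^{-2m}$ points. A *grid ball* is an open ball centred in this set whose radius is a multiple of $\varepsilon^2$ in $[0,3\varepsilon]$. Apply (6) to the following kernels, where $a,b\le l+1$:

1. $\frac12(\mathbf 1_Z(x)+\mathbf 1_Z(y))$, with $Z$ an intersection of two grid balls;
2. $c\,\varepsilon^{-2}W(x,y)(f_a(x)-f_a(y))(f_b(x)-f_b(y))$;
3. $c\,(f_a(x)f_b(x)+f_a(y)f_b(y))$.

By (2), (3) and Lemma 1, all are bounded by $1$ for small $c$, and the first two kinds allow $s\le C\varepsilon^m$.

Since $\varepsilon^{-m}\le2\kappa^2n$, the number of kernels is at most $C\varepsilon^{-4m-2}\le C\varepsilon^{-6m}\le n^6$. So all the estimates hold outside an event of probability at most $2n^{6-8\gamma}\le n^{-\gamma}$. By bilinearity, the second kind gives (5) and the third gives (b).

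Every ball of radius at most $2\varepsilon$ lies between two concentric grid balls whose radii differ by at most $3\varepsilon^2$. By (3), their difference has $\mu$-measure at most $C\varepsilon^{m+1}$. Thus every lens lies between two intersections of grid balls whose $\mu$-measures differ by at most $C\varepsilon^{m+1}$. The first kind of kernel now gives (4). $\square$

The rest of the proof is deterministic and takes place on this event.

## 4. The upper bound

**Lemma 3.** *For $f\in C^1(M)$ we have $E_\mu(f)\le D(f)+C\kappa(\operatorname{Lip}f)^2$.*

*Proof.* Write $\zeta_v(t)=\exp_x(tv)$ for $v\in T_xM$, and split $W=w+(W-w)$.

*The term $w$.* Put $\Phi(v)=\eta(|v|)\rho(x)^2df(v)^2$ for $v\in T_xM$. By Cauchy–Schwarz,
$$
(f(\zeta_v(\varepsilon))-f(x))^2\le\varepsilon\int_0^\varepsilon df(\dot\zeta_v(t))^2dt .
$$
Also $\rho(\zeta_v(t))\approx\rho(x)$ for $|v|\le1$ and $t\le\varepsilon$. By (3) and Liouville's theorem,
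$$
\iint w\,(f(x)-f(y))^2d\mu\,d\mu
\le(1+C\kappa)\varepsilon^{m+1}\int_0^\varepsilon\!\!\int_{TM}\Phi(\dot\zeta_v(t))\,dv\,dt
=(1+C\kappa)\varepsilon^{m+2}\int_{TM}\Phi .
$$
Finally, $\int_{TM}\Phi\approx\sigma D(f)$ and $D(f)\le C(\operatorname{Lip}f)^2$.

*The term $W-w$.* By (2), it suffices to prove $\iint(W-w)\,d\mu\,d\mu\le C\varepsilon^{m+1}$. For a unit vector $v\in T_xM$ put
$$
\omega(v)=\int_0^{R\varepsilon}|II_{\tilde\iota}|(\zeta_v(t))\,dt,\qquad b(v)=R\,\omega(v)+2\varepsilon .
$$
Liouville's theorem, (1) and $\operatorname{vol}_h(M)\le C$ give $\int_{UM}b\le C\varepsilon$.

The curve $z=\tilde\iota\circ\zeta_v$ has unit speed and $z''=II_{\tilde\iota}(\dot\zeta_v,\dot\zeta_v)$. So for $0\le t\le R\varepsilon$ we have $|z'(t)-z'(0)|\le\omega(v)$, and hence $|z(t)-z(0)|\ge t-t\,\omega(v)$. By (1),
$$
|\iota(\zeta_v(\varepsilon s))-\iota(x)|\ge\varepsilon\,(s-b(v))\qquad(0\le s\le R).
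$$
Extend $\eta$ by $1$ to negative arguments. Then $\int_0^\infty(\eta(s-b)-\eta(s))\,ds=b$ for $b\ge0$. Polar coordinates in (3) give
$$
\iint(W-w)\,d\mu\,d\mu\le C\varepsilon^m\int_{UM}\int_0^\infty\big(\eta(s-b(v))-\eta(s)\big)\,ds\,dv
=C\varepsilon^m\int_{UM}b\le C\varepsilon^{m+1}.\qquad\square
$$

Lemmas 1–3 give, for $k\le l+1$,
$$
E_{\mu_n}(f)\le(\lambda_k+C\kappa)\|f\|_n^2\qquad(f\in F_k). \tag{7}
$$
By (b), restriction to the sample is injective on $F_k$. So min–max yields $\hat\lambda_k\le\lambda_k+C\kappa\le C$.

## 5. The lower bound

### Local variance

For $\nu\in\{\mu,\mu_n\}$, define the degree and the two-step kernel by
$$
q_\nu(x)=\int w(x,y)\,d\nu(y),\qquad T_\nu(y,z)=\int w(x,y)w(x,z)\,d\nu(x).
$$
Since $\eta$ is monotone, $w(\cdot,y)=\int_0^1\mathbf 1_{\{w(\cdot,y)>t\}}dt$ is an average of indicators of balls of radius at most $\varepsilon$. Hence $w(\cdot,y)w(\cdot,z)$ is an average of indicators of lenses. So (3) and (4) give
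$$
c\varepsilon^m\le\nu(B)\le C\varepsilon^m\quad\text{for balls $B$ with radius in }[\varepsilon/8,2\varepsilon], \tag{8}
$$
$$
c\varepsilon^m\le q_\nu\le C\varepsilon^m,\qquad q_\nu(x)\approx q_\mu(y)\quad\text{if }d(x,y)\le\varepsilon, \tag{9}
$$
$$
|T_{\mu_n}-T_\mu|\le C\kappa\varepsilon^m\,\mathbf 1_{\{d\le2\varepsilon\}}. \tag{10}
$$

For $u\in L^2(\nu)$ and any centre $x\in M$, define the *local variance*
$$
V_\nu u(x)=\min_{a\in\mathbb R}\int w(x,y)(u(y)-a)^2\,d\nu(y).
$$
The minimum is attained at the local mean $A_\nu u(x)=q_\nu(x)^{-1}\int w(x,y)u(y)\,d\nu(y)$. The two usual formulas for a variance read
$$
V_\nu u(x)=q_\nu(x)\big[A_\nu(u^2)-(A_\nu u)^2\big](x)
=\iint\frac{w(x,y)w(x,z)}{2q_\nu(x)}(u(y)-u(z))^2\,d\nu(y)\,d\nu(z). \tag{11}
$$

**Lemma 4 (changing the centres).** *For $\nu\in\{\mu,\mu_n\}$ and every $u\in L^2(\nu)$,*
$$
\int V_\nu u\,d\mu_n\approx\int V_\nu u\,d\mu .
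$$

*Proof.* Let $\nu'\in\{\mu,\mu_n\}$. Integrating (11) in $x$ and using (9), we get
$$
\int V_\nu u\,d\nu'\approx J_{\nu'}:=\iint\frac{T_{\nu'}(y,z)}{2q_\mu(y)}(u(y)-u(z))^2\,d\nu\,d\nu .
$$
Put $N(r)=\iint_{d(y,z)\le r\varepsilon}(u(y)-u(z))^2\,d\nu\,d\nu$. By (9) and (10), $|J_{\mu_n}-J_\mu|\le C\kappa N(2)$. It remains to show that $N(2)\le CN(5/4)$ and $N(5/4)\le CJ_\mu$.

Suppose $d(y,z)\le2\varepsilon$. The set of points within $5\varepsilon/4$ of both $y$ and $z$ contains the ball of radius $\varepsilon/4$ about their midpoint. By (8), it has $\nu$-measure at least $c\varepsilon^m$. Integrate
$$
(u(y)-u(z))^2\le2(u(y)-u(x))^2+2(u(x)-u(z))^2
$$
over $x$ in this set, and then over $y$ and $z$, all with respect to $\nu$. This gives
$$
c\varepsilon^mN(2)\le4\sup_x\nu\big(\bar B(x,5\varepsilon/4)\big)\,N(5/4)\le C\varepsilon^mN(5/4).
$$

Now suppose $d(y,z)\le5\varepsilon/4$. On the ball of radius $\varepsilon/8$ about their midpoint, both $w(\cdot,y)$ and $w(\cdot,z)$ are at least $\eta(3/4)$. So $T_\mu(y,z)\ge c\varepsilon^m$, and therefore $N(5/4)\le CJ_\mu$. $\square$

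### Removing the sample

Let $u\in L^2(\mu_n)$ and put $\bar u=A_{\mu_n}u$, a bounded Borel function on $M$. Then
$$
\begin{aligned}
\sigma\varepsilon^{m+2}E_{\mu_n}(u)
&\ge\int V_{\mu_n}u\,d\mu_n\;\approx\;\int V_{\mu_n}u\,d\mu\\
&=\iint w(x,y)\,(\bar u(x)-u(y))^2\,d\mu(x)\,d\mu_n(y)\\
&\ge\int V_\mu\bar u\,d\mu_n\;\approx\;\int V_\mu\bar u\,d\mu .
\end{aligned} \tag{12}
$$
The first inequality uses $W\ge w$ and the choice $a=u(x)$ at the centre $x$. The second regards $y$ as the centre and uses the choice $a=u(y)$. Both relations $\approx$ are Lemma 4.

### Smoothing

**Lemma 5.** *There is a linear map $\Lambda$ from bounded Borel functions on $M$ to Lipschitz functions such that*
$$
\sigma\varepsilon^{m+2}D(\Lambda u)\le(1+C\kappa)\int V_\mu u\,d\mu,\qquad
\|\Lambda u\|^2\ge(1-C\kappa)\|u\|^2-\frac{C}{\varepsilon^m}\int V_\mu u\,d\mu .
$$

*Proof.* Put $\psi(t)=\int_t^\infty s\,\eta(s)\,ds$ and $\Psi(x,y)=\psi(d(x,y)/\varepsilon)$. Then $\Psi$ is Lipschitz and $0\le\Psi\le w$. Integration by parts gives $\int_{\mathbb R^m}\psi(|v|)\,dv=\sigma$. Define
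$$
\theta(x)=\int\Psi(x,y)\,d\mu(y),\qquad\Lambda u(x)=\frac1{\theta(x)}\int\Psi(x,y)u(y)\,d\mu(y).
$$

Fix $x$ and write $y=\exp_x(\varepsilon v)$. For almost every $y$ we have $\nabla_x\Psi(x,y)=\varepsilon^{-1}w(x,y)\,v$. Dominated convergence lets us differentiate under the integrals. By (3), for every unit vector $e\in T_xM$,
$$
\theta(x)\approx\sigma\varepsilon^m\rho(x),\qquad
\int w(x,y)\langle v,e\rangle^2d\mu(y)\approx\theta(x),\qquad
|\nabla\theta(x)|\le C\theta(x). \tag{13}
$$
The last estimate uses $\int\eta(|v|)\,v\,dv=0$.

Put $f=\Lambda u$, and fix the numbers $a=A_\mu u(x)$ and $V=V_\mu u(x)$. Since $\Psi\le w$,
$$
(f(x)-a)^2+\big[\Lambda(u^2)-f^2\big](x)=\Lambda\big((u-a)^2\big)(x)\le V/\theta(x). \tag{14}
$$
Both terms on the left are nonnegative.

Differentiate the identity $\theta\,(f-a)=\int\Psi(\cdot,y)(u(y)-a)\,d\mu(y)$ at $x$, in the direction $e$. By Cauchy–Schwarz, (13) and (14),
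$$
\theta\,\partial_ef=\frac1\varepsilon\int w\,\langle v,e\rangle(u-a)\,d\mu-(f-a)\,\partial_e\theta
\le\Big(\frac{1+C\kappa}{\varepsilon}+C\Big)\sqrt{\theta V}.
$$
Hence $\sigma\varepsilon^{m+2}\rho(x)|\nabla f(x)|^2\le(1+C\kappa)V_\mu u(x)$. Integrating against $\mu$ proves the first claim.

Since $\theta(x)\approx\theta(y)$ whenever $\Psi(x,y)\ne0$, Fubini's theorem gives $\int\Lambda(u^2)\,d\mu\approx\|u\|^2$. By (14), $f^2\ge\Lambda(u^2)-V_\mu u/\theta$. Integrating proves the second claim. $\square$

### Proof of (a)

Let $k\le l+1$, and let $u\in\operatorname{span}(u_0,\dots,u_k)$ with $\|u\|_n=1$. By (12), both $\int V_{\mu_n}u\,d\mu$ and $\int V_\mu\bar u\,d\mu$ are at most
$$
(1+C\kappa)\,\sigma\varepsilon^{m+2}\hat\lambda_k\le C\varepsilon^{m+2}.
$$
By (11) and (9),
$$
\|\bar u\|^2=\int u(y)^2\int\frac{w(x,y)}{q_{\mu_n}(x)}\,d\mu(x)\,d\mu_n(y)-\int\frac{V_{\mu_n}u}{q_{\mu_n}}\,d\mu\ \ge\ 1-C\kappa .
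$$
Lemma 5 now gives
$$
D(\Lambda\bar u)\le(1+C\kappa)\hat\lambda_k,\qquad\|\Lambda\bar u\|^2\ge1-C\kappa .
$$
So the linear map $u\mapsto\Lambda\bar u$ is injective on this $(k+1)$-dimensional space, and min–max yields $\lambda_k\le\hat\lambda_k+C\kappa$. Together with Section 4, this proves (a). $\square$

## 6. Eigenvectors

We use a standard trace argument; compare the curvature lemma of Vu and Lei [VL].

For $j\le l$, let $P_j$ and $\hat P_j$ be the orthogonal projections of $L^2(\mu_n)$ onto the restriction of $F_j$ and onto $\operatorname{span}(u_0,\dots,u_j)$. Gram–Schmidt in $L^2(\mu_n)$ gives orthonormal vectors $e_i\in F_i$ for $i\le j$. Put $p_i=\|P_ju_i\|_n^2\in[0,1]$. Then $\sum_ip_i=j+1$, so
$$
\beta:=\sum_{i>j}p_i=\sum_{i\le j}(1-p_i)=\tfrac12\|P_j-\hat P_j\|_{\rm HS}^2 .
$$
Also $\sum_i\hat\lambda_ip_i=\sum_{i\le j}E_{\mu_n}(e_i)$. By (7) and (a),
$$
(\hat\lambda_{j+1}-\hat\lambda_j)\beta\le\sum_{i>j}\hat\lambda_ip_i-\sum_{i\le j}\hat\lambda_i(1-p_i)
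=\sum_{i\le j}\big(E_{\mu_n}(e_i)-\hat\lambda_i\big)\le C\kappa .
$$
Using (a) again, together with $\beta\le j+1$, we obtain
$$
(\lambda_{j+1}-\lambda_j)\,\|P_j-\hat P_j\|_{\rm HS}^2\le C\kappa. \tag{15}
$$

Let $f\in\operatorname{span}(f_k,\dots,f_l)$. Then $P_lf=f$. Since $f$ is orthogonal to $F_{k-1}$ in $L^2(\mu)$, polarizing (b) gives $\|P_{k-1}f\|_n\le C\kappa\|f\|_n$. As $\Pi=\hat P_l-\hat P_{k-1}$,
$$
f-\Pi f=(P_l-\hat P_l)f+(\hat P_{k-1}-P_{k-1})f+P_{k-1}f .
$$
Apply (15) with $j=l$ and $j=k-1$, and recall that $G\le C$. This proves the first claim of (c).

If $k=l$, choose the sign of $u_k$ so that $\Pi f_k=au_k$ with $a\ge0$. Then
$$
|1-a|\le\big|1-\|f_k\|_n\big|+\|f_k-\Pi f_k\|_n .
$$
By (b) and the first claim,
$$
\|f_k-u_k\|_n^2=\|f_k-\Pi f_k\|_n^2+(1-a)^2\le C\kappa/G .
$$
This completes the proof of the Theorem. $\square$
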